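\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{athm}{Theorem A}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\genus}{genus}

\begin{document}

\title{A sharp index theorem for the arithmetic basilica}
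\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_\infty$ be the Galois group of the iterated preimages under $z^2-1$ of a point $x_0$ in a number field $K$. Ahmad, Benedetto, Cain, Carroll, and Fang decided when $G_\infty$ is the whole arithmetic basilica group $M_\infty$. We give a formula for $[M_\infty:G_\infty]$, correct up to a bounded factor whenever this index is finite. The index is then at most a constant times the logarithmic height of $x_0$, and this bound is optimal. Outside finitely many forward orbits, the index is finite, the constants depend only on $[K:\QQ]$, and $G_\infty$ is the generic group of a curve of genus at most one. The height bound extends to all postcritically finite quadratic polynomials other than the power and Chebyshev maps.
\end{abstract}

\maketitle

Fix a number field $K$, a polynomial $f(z)=z^2+c\in K[z]$, and a point $x_0\in K$ that is not a critical value of any iterate $f^n$. The sets $f^{-n}(x_0)$ are the levels of a binary rooted tree $T_\infty$, in which each $y$ sits directly above $f(y)$. Put
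\[ K_n:=K\big(f^{-n}(x_0)\big),\qquad K_\infty:=\bigcup_{n\ge0}K_n,\qquad G_\infty:=\Gal(K_\infty/K). \]
The \emph{arboreal Galois group} $G_\infty$ acts faithfully on $T_\infty$. The study of these groups goes back to Odoni \cite{Odoni} and is surveyed in \cite{Jones}.

Suppose that $f$ is postcritically finite (PCF), so that $0$ has finite forward orbit. Then $G_\infty$ has infinite index in $\Aut(T_\infty)$. One compares it instead with the generic group $A\supseteq G_\infty$, obtained by replacing $K$ with $K(t)$ and $x_0$ with $t$. Pink \cite{Pink} computed $A$. For $f(z)=z^2-1$ and $K=\QQ$, it is the \emph{arithmetic basilica group} $M_\infty$ of Ahmad, Benedetto, Cain, Carroll, and Fang. Their main theorem \cite{ABCCF} says that $G_\infty\subseteq M_\infty$, with equality exactly when
\[ [K(\sqrt{-x_0},\sqrt{1+x_0},\zeta_8):K]=16 .\]
Benedetto, Ghioca, Juul, and Tucker proved that $G_\infty=A$ outside a thin set for every PCF quadratic map \cite{BGJT1}, and they extended the explicit criterion to critical cycles of any length \cite{BGJT2}. These results give no upper bound for the index once the criterion fails.

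For $\ell$-adic representations of the fundamental group of a curve, Cadoret and Tamagawa \cite{CT} proved that the index of a specialization is bounded outside a finite set, provided that the geometric monodromy has perfect Lie algebra. In our setting the index is unbounded, for two reasons. If $x_0=f^n(y)$ with $y\in K$, then $G_\infty$ fixes a node of level $n$. If one of a few simple functions of $y$ is a $2^k$-th power, then a Kummer tower inside $K_\infty$ shrinks. We show that these two effects account for the whole index, up to a bounded factor.

Let $h$ be the absolute logarithmic height, and let $h^+:=\max\{1,h\}$. For a nonzero element $\gamma$ of a number field $F$, define
\[ \nu_F(\gamma):=\sup\{2^k : \gamma=\zeta\eta^{2^k}\text{ for some $\eta\in F$ and root of unity $\zeta\in F$}\}. \]
Now take $f(z)=z^2-1$. Given $y\in K\smallsetminus\{0,-1\}$, choose $u,a,b$ with $u^2=1+y$, $a^2=1+u$, and $b^2=1-u$. Let $\kappa(y)$ be the largest value of $\nu_{K(a,b)}$ at the numbers
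\begin{equation}\label{eq:list}
y,\qquad 1+y,\qquad \frac{y}{1+y},\qquad \frac{1+u}{1-u},\qquad \frac{(1+a)(1\pm b)}{(1-a)(1\mp b)},
\end{equation}
and set
\[ \delta(x_0):=\sup\{2^n\kappa(y) : n\ge0,\ y\in K,\ f^n(y)=x_0\}. \]
Finally, if $G_\infty$ is open in $A$, then its fixed field in the generic tower is the function field of a curve $X(G_\infty)$ over $K$.

\begin{mthm}
Let $f(z)=z^2-1$. For each $d\ge1$ there is a constant $C$ with the following property. Every number field $K$ of degree at most $d$ contains a finite set $\cE\supseteq\{0,-1\}$ such that, for all $x_0\in K$ outside $\bigcup_{n\ge0}f^n(\cE)$:
\begin{enumerate}
\item $C^{-1}\delta(x_0)\le[M_\infty:G_\infty]\le C\,\delta(x_0)$.
\item $[M_\infty:G_\infty]\le C\,h^+(x_0)$.
\item $X(G_\infty)$ is $\PP^1$ or an elliptic curve of positive rank over $K$.
\end{enumerate}
If $C$ is allowed to depend on $K$, then \textup{(1)} and \textup{(2)} hold for every $x_0\in K\smallsetminus\{0,-1\}$ at which the index is finite. For each $K$, the bound \textup{(2)} is attained up to a constant factor by infinitely many $x_0$.
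\end{mthm}

The lower bound in (1) holds for all $x_0\ne0,-1$. Since $\kappa(-2)=\infty$, the index is infinite along the whole orbit $-2,3,8,63,\ldots$. Thus \cite[Conjecture~1]{ABCCF}, which allows only finitely many root points of infinite index, fails as stated. By (2), it becomes true when points are replaced by forward orbits.

Only the list \eqref{eq:list} is special to $z^2-1$.

\begin{athm}
Let $f(z)=z^2+c$ be PCF, with $c\ne0,-2$. For number fields containing $c$, all the assertions of the Main Theorem about \textup{(2)} and \textup{(3)} remain true, with $A$ in place of $M_\infty$, the forward orbit of $c$ in place of $\{0,-1\}$, and $C$ depending also on $f$.

If $0$ is not periodic, then for $x_0$ outside the forward orbits of $\cE$ we also have
\[ 2^m\le[A:G_\infty]\le C_f\,2^m, \]
where $m$ is the largest integer with $x_0\in f^m(K)$, and $C_f$ depends only on $f$.
\end{athm}

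We use Faltings' theorem \cite{Faltings}, so the set $\cE$ is not effective. For the same reason, we have not been able to settle the following.

\begin{question}
Does \textup{(2)} hold for every $x_0$ of finite index, with $C$ depending only on $[K:\QQ]$?
\end{question}

Our strategy of combining Faltings' theorem with the growth of the genus in towers comes from \cite{CT}. The group $A$ is far from being a Lie group, and we get around this with a double commutator argument of the kind developed for invariant random subgroups by Bencs and T\'oth \cite{BT} and Zheng \cite{Zheng}. The passage from genus to the actual Galois group uses specialization of inertia, as in Beckmann \cite{Beckmann}, and a descent in the style of Darmon and Granville \cite{DG}.

Section~\ref{sec:group} develops the structure of the generic group. Section~\ref{sec:genus} classifies its subgroups of genus at most one, and Section~\ref{sec:primes} shows that these subgroups govern all but finitely many root points. In Section~\ref{sec:kummer} we derive the list \eqref{eq:list}. Both theorems are proved in Section~\ref{sec:index}.

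\section{The generic Galois group}\label{sec:group}

The following notation is in force for the rest of the paper. A \emph{node} is an iterated preimage of the transcendental element $t$, and $t$ itself is the node of level $0$.
\begin{tabbing}
\hspace{8mm} \= \hspace{15mm} \= \kill
\> $f$: \> a PCF polynomial $z^2+c$ with $c\ne0,-2$ \\
\> $c_i$: \> the point $f^i(0)$ \\
\> $\cP$: \> the set of distinct points $c_1,\ldots,c_r$, where $c_{r+1}=c_{s+1}$, $0\le s<r$ \\
\> $K$: \> a number field containing $c$ \\
\> $\Omega_K$: \> the field generated over $K$ by all the nodes \\
\> $\Omega$: \> the compositum $\Qbar\,\Omega_K$ \\
\> $A$: \> the group $\Gal(\Omega_K/K(t))$ \\
\> $B$: \> the normal subgroup $\Gal(\Omega/\Qbar(t))$ of $A$ \\
\> $S_n$: \> the subgroup of $B$ fixing every node of level $n$ \\
\> $R_y$: \> the subgroup of $B$ fixing every node that is not above $y$
\end{tabbing}
Thus $0$ is periodic exactly when $s=0$. Since $c\ne0,-2$, we have $r\ge2$, and $r\ge3$ if $s\ge1$. The group $B$ does not depend on $K$.

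All subgroups are closed, and generation is topological. We write $H'$ and $\Phi(H)$ for the derived and Frattini subgroups of $H$. Places of $\Omega$ are trivial on $\Qbar$. The extension $\Omega/\Qbar(t)$ ramifies only above $\cP\cup\{\infty\}$. Its inertia groups are procyclic, and we call their members \emph{inertia elements}.

On a labeled tree, let $\omega$ exchange the two halves, and let $(\sigma,\rho)$ act as $\sigma$ on the first half and as $\rho$ on the second. The next statement collects \cite[Theorems~2.2.7, 2.4.1, 2.8.4, 3.1.6, 3.4.1, 3.10.5]{Pink}; see also \cite[Theorems~1.1, 1.2, 1.6, and Proposition~1.3]{AH}.

\begin{thm}[Pink]\label{thm:Pink}
For a suitable labeling, $B$ is generated by elements $\alpha_1,\ldots,\alpha_r$, where $\alpha_i$ generates an inertia group above $c_i$, and
\[ \alpha_1=(\alpha_r,1)\omega\ \text{ if } s=0,\qquad \alpha_1=\omega\ \text{ and }\ \alpha_{s+1}=(\alpha_s,\alpha_r)\ \text{ if } s\ge1, \]
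while $\alpha_i=(\alpha_{i-1},1)$ for all other $i$. If $s=0$, then $B/B'\cong\ZZ_2^r$, and the constant field $k_\infty:=\Omega_K\cap\Qbar$ is $K(\mu_{2^\infty})$. If $s\ge1$, then the $\alpha_i$ are involutions, $B/B'\cong(\ZZ/2\ZZ)^r$, and $k_\infty\subseteq K(\zeta_8)$.
\end{thm}

In particular, $A$ and $B$ are finitely generated pro-$2$ groups. The group $S_1$ is generated by $\alpha_1^2$ and the elements $\alpha_i$ and $\alpha_1\alpha_i\alpha_1^{-1}$ with $i\ge2$, so it lies in $B\times B$ and projects onto each factor. It follows that $B$ is transitive on each level, that $S_n\subseteq B^{2^n}$, and that the stabilizer of any node induces $B$ on the subtree above that node.

Let $J$ be the normal closure in $B$ of the $\alpha_i$ with $i\ne s,r$. Most of the next lemma is known for the corresponding discrete groups; compare \cite{BN,Francoeur}.

\begin{lemma}\label{lem:rigid}
Every $R_y$ is nontrivial. More precisely:
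\begin{enumerate}
\item If $u$ has level $1$, then $R_u$ is $J\times1$ or $1\times J$, and it is generated by inertia elements.
\item If $s\ge1$, then the product of the $R_y$ over any one level is open in $B$.
\item If $s=0$, then $S_n'=(B')^{2^n}$ for all $n$, and $B'$ is finitely generated. Moreover, $J$ is transitive on each level, and $B'$ induces a group containing $J$ above each node of level $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $J\times1$ is the normal closure in $S_1$ of the inertia elements $\alpha_{i+1}=(\alpha_i,1)$ with $i\ne s,r$. Hence $J\times J\subseteq S_1$. If $s=0$, then $S_1/(J\times J)$ is generated by $(\alpha_r,\alpha_r)$. If $s\ge1$, it is generated by $(\alpha_s,\alpha_r)$ and $(\alpha_r,\alpha_s)$, and the dihedral group $B/J$ has an automorphism exchanging $\alpha_s$ and $\alpha_r$. Either way, $S_1/(J\times J)$ is the graph of an automorphism of $B/J$. So $(\sigma,1)\in B$ forces $\sigma\in J$.

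(2) The pro-$2$ group $B/J$ is generated by $\alpha_s$ and any conjugate of $\alpha_r$. If $r>s+1\ge3$, then $\alpha_s$ commutes with $\omega\alpha_r\omega$. If $s=1$, then $(\alpha_1\alpha_r)^2=(\alpha_{r-1},\alpha_{r-1})$. If $r=s+1$, then $\alpha_s\alpha_r=(\alpha_{s-1}\alpha_s,\alpha_r)$, and $\alpha_{s-1}\alpha_s$ has the same order as $\alpha_1\alpha_2$, namely $4$. So $B/J$ is finite in every case.

Let $J_n\subseteq B$ be the group that $R_y$ induces above a node $y$ of level $n$. By (1), $J_{n+1}=\{\sigma\in J:(\sigma,1)\in J_n\}$. Thus every $J_n$ is open, by induction.

(3) Let $\alpha_i^{(n)}$ be the first of $\alpha_i,\alpha_i^2,\alpha_i^4,\ldots$ to lie in $S_n$, and read subscripts modulo $r$. For $n\ge1$ we have $\alpha_1^{(n)}=(\alpha_r^{(n-1)},\alpha_r^{(n-1)})$, and $\alpha_i^{(n)}=(\alpha_{i-1}^{(n-1)},1)$ for $i\ne1$. Therefore
\[ \big[\alpha_i^{(n)},\alpha_j^{(n)}\big]=\big(\big[\alpha_{i-1}^{(n-1)},\alpha_{j-1}^{(n-1)}\big],1\big)\qquad(i\ne j). \]
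By induction, $S_n'$ contains the element acting as $[\alpha_{i-n},\alpha_{j-n}]$ above the first node of level $n$ and trivially elsewhere. Taking the normal closure gives $S_n'\supseteq(B')^{2^n}$, and the opposite inclusion is clear.

Above a node of level $1$, the group $B'$ induces a normal subgroup of $B$. This subgroup contains $J$, because $[\alpha_1,\alpha_i]=(\alpha_{i-1}^{-1},\alpha_{i-1})$ for $i\ge2$. Now $J\cap S_1$ contains both $B'$ and $\alpha_1^2=(\alpha_r,\alpha_r)$, so it induces all of $B$. Since $\alpha_1\in J$, it follows that $J$ is transitive on each level. It also follows that the stabilizer in $B'$ of a node $y$ of level $2$ induces all of $B$ above $y$.

That stabilizer acts trivially on $B'/\Phi(B')$ by conjugation. Hence the copy of $B'$ above $y$ maps to $B'/\Phi(B')$ through the finitely generated group $B'/[B',B]$, and so it has finite image. The four such copies generate $S_2'$. The group $B'/S_2'$ is finitely generated, because $B/S_2'$ is finitely generated and virtually abelian. Thus $B'/\Phi(B')$ is finite.
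\end{proof}

We need a version of the double commutator lemma of \cite{BT,Zheng} for Haar measure.

\begin{lemma}\label{lem:double}
Let $H$ be a subgroup of $B$, and let $\theta\in B$ move a node $y$. Suppose that $\{\rho\in R_y:\rho^{-1}\theta\rho\in H\}$ has positive Haar measure in $R_y$. Then $R_z'\subseteq H$ for all nodes $z$ above $y$ of sufficiently high level.
\end{lemma}

\begin{proof}
The given set has density greater than $3/4$ in some coset of an open subgroup $E$ of $R_y$. Conjugating $\theta$ by an element of the set in that coset, we may assume that $\theta\in H$, and that $Y:=\{\rho\in E:\rho^{-1}\theta\rho\in H\}$ has measure greater than $3/4$ in $E$. In particular, $Y$ generates $E$.

For $\rho\in Y$, the element $D(\rho):=\rho^{-1}\cdot\theta\rho\theta^{-1}$ lies in $H$. Its second factor lies in $R_{\theta y}$, which centralizes $R_y$. Thus $\rho$ normalizes $E\cap H$, and so $E\cap H$ is normal in $E$. If $\rho_1$, $\rho_2$, and $\rho_1\rho_2$ all lie in $Y$, then
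\[ \rho_1^{-1}\rho_2^{-1}\rho_1\rho_2=D(\rho_1)D(\rho_2)D(\rho_1\rho_2)^{-1}\in H. \]
So the centralizer of any $\rho_1\in Y$ in $E/(E\cap H)$ has measure greater than $1/2$, and is therefore the whole group. Hence $E'\subseteq H$. Finally, $E$ contains $R_z$ for all sufficiently high $z$ above $y$.
\end{proof}

A pro-$2$ group has \emph{finite rank} if its subgroups need only boundedly many generators. This property is preserved by extensions, and it is equivalent to being $2$-adic analytic \cite{DDMS}.

\begin{cor}\label{cor:rank}
Each $R_y'$ is nontrivial. If $L\ne1$ is a normal subgroup of $B$, then $B/L$ has finite rank, and every subgroup of $B$ containing $L$ is finitely generated.
\end{cor}

\begin{proof}
An element that moves a node $z$ commutes with no nontrivial element of $R_z$. Using this twice gives $R_y'\ne1$ and $R_y''\ne1$.

By Lemma~\ref{lem:double}, $L$ contains the product of the $R_y'$ over some level $n$. If $s\ge1$, then Lemma~\ref{lem:rigid}(2) shows that $B/L$ is virtually abelian. If $s=0$, then $L\supseteq S_n''$, and both $S_n/S_n'$ and $S_n'/S_n''$ are finitely generated by Lemma~\ref{lem:rigid}(3). So $B/L$ has finite rank.

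Since $L$ is not abelian, the same conclusion applies to $\Phi(L)$. Thus $L/\Phi(L)$ is finite, so $L$ is finitely generated, and the last assertion follows.
\end{proof}

Fix a compatible system of roots of unity $\zeta_{2^k}$. If $g\in\Omega^\times$ is fixed by $S_n$ and all its $2$-power roots lie in $\Omega$, then it has a Kummer character $\chi_g:S_n\to\ZZ_2$. The values of $\chi_g$ on the canonical generators of the inertia groups in $S_n$ are the coefficients of the divisor of $g$.

When $s=0$, let $\Gamma\subseteq\Omega_K^\times$ be the group generated by the nodes and $\mu_{2^\infty}$. The nodes $i\geq 1$ levels above a node $y$ come in pairs $\pm z$, and their product is $\pm(y-c_i)$. Hence $y-c_i$ is the square of an element of $\Gamma$. Taking $i=r$ shows that every element of $\Gamma$ is a square in $\Gamma$, as in \cite[Lemma~1.2]{ABCCF}.

\begin{lemma}\label{lem:char}
Let $U$ be an open subgroup of $B$, and let $\psi:U\to\ZZ_2$ be a nonzero continuous homomorphism. Then $s=0$, and $\psi$ is nonzero on some inertia element. Moreover, if $s=0$ and $g\in\Omega^\times$ has all its $2$-power roots in $\Omega$, then some positive power of $g$ lies in $\Qbar^\times\Gamma$.
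\end{lemma}

\begin{proof}
If $s\ge1$, then $k_\infty$ is a number field, and $\psi$ would give an infinite geometrically connected abelian \'etale cover of a smooth curve over $k_\infty$. No such cover exists, by Katz and Lang \cite[Theorem~1]{KL}. (The same observation is used in \cite{Peng}.)

So let $s=0$. The characters $\chi_{t-c_i}$ identify $B/B'$ with $\ZZ_2^r$. By Lemma~\ref{lem:rigid}(3), the characters $\chi_{y-c_i}$, for $y$ of level $n$, therefore have common kernel $S_n'$. Hence every continuous homomorphism $S_n\to\ZZ_2$ is a $\QQ_2$-linear combination of characters $\chi_{v_j}$, where the $v_j\in\Gamma$ are multiplicatively independent modulo constants. The divisors of the $v_j$ are linearly independent over $\QQ$, hence over $\QQ_2$. Thus a nonzero combination cannot vanish on all inertia elements, and a combination equal to $\chi_g$ has rational coefficients. Taking $n$ large gives both assertions.
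\end{proof}

\section{Subgroups of genus at most one}\label{sec:genus}

For an open subgroup $U$ of $B$, let $X_U$ be the smooth projective curve with function field $\Omega^U$. Its \emph{cusps} are its points above $\cP\cup\{\infty\}$. A \emph{ray} is an infinite path upward from the root, and $P_\xi$ denotes the stabilizer of the ray $\xi$ in $B$.

\begin{defin}
A subgroup $H$ of $B$ has \emph{genus at most $e$} if $X_U$ has genus at most $e$ for every open $U\supseteq H$.

A \emph{toric pair} $(U,N)$ consists of an open subgroup $U$ of $B$ and a normal subgroup $N$ of $U$ generated by inertia elements, such that
\[ \Omega^N=\Qbar\big(g^{1/2^\infty}\big),\qquad\text{where}\quad \Qbar(g)=\Omega^{U_1} \]
for some open subgroup $U_1$ of $U$.
\end{defin}

The group $P_\xi$ has genus zero, since its fixed field is the union of the fields $\Qbar(y)$ for $y$ on $\xi$. In a toric pair, $N$ also has genus zero. It contains $S_n'$ for large $n$, so it is finitely generated by Corollary~\ref{cor:rank}. By Lemma~\ref{lem:char}, toric pairs exist only if $s=0$.

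\begin{lemma}\label{lem:ray}
No proper subgroup of $P_\xi$ has genus at most one.
\end{lemma}

\begin{proof}
The fixed field of a proper subgroup contains a quadratic extension of the fixed field of $P_\xi$. This extension is generated by $\sqrt{\phi(y)}$, for some polynomial $\phi$ and some $y$ on $\xi$. Let $D_k$ be the set of roots of $\phi\circ f^k$ of odd multiplicity. Then $D_k$ is nonempty, and $D_{k+1}=f^{-1}(D_k\smallsetminus\{c\})$.

If $|D_k|\ge4$ for some $k$, then $|D_{k+1}|\ge6$, and the curve $w^2=\phi(f^{k+1}(z))$ has genus at least $2$. Otherwise $|D_k|=2$ for all $k\ge1$. This forces $D_k=\{c,-c\}$ for all $k\geq1$, so $f(c)=-c$, contrary to $c\ne0,-2$.
\end{proof}

\begin{thm}\label{thm:genus}
Let $H\subseteq B$ have genus at most one. Then $H$ is open, or $H=P_\xi$ for some ray $\xi$, or $H$ has infinite index and $N\subseteq H\subseteq U$ for a toric pair $(U,N)$.
\end{thm}

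\begin{proof}
Assume that $H$ has infinite index.

\medskip
\textbf{Step 1}. Let $U\subseteq B$ be open, with Haar probability measure $\mu$. For each cusp $Q$ of $X_U$, choose an inertia group $I_Q\subseteq U$ above $Q$. For any subgroup $W$ of $U$, put
\[ \epsilon_U(W):=2\genus(X_U)-2+\sum_Q\bigg(1-\int_U\frac{d\mu(\sigma)}{[I_Q:I_Q\cap\sigma W\sigma^{-1}]}\bigg), \]
where $1/\infty=0$. If $W$ is open, then the integral is the number of orbits of $I_Q$ on $U/W$, divided by $[U:W]$. The Riemann--Hurwitz formula then gives
\[ \epsilon_U(W)=\frac{2\genus(X_W)-2}{[U:W]}. \]
In general, $\epsilon_U(WS_n)$ increases to $\epsilon_U(W)$ as $n\to\infty$. Consequently $\epsilon_U(H)=0$ whenever $U\supseteq H$. On the other hand, $\epsilon_B(W)>0$ if $W$ does not have genus at most one.

\medskip
\textbf{Step 2}. Let $Z$ be the set of rays on which no node $y$ satisfies $R_y'\subseteq H$, and let $W$ be the subgroup of $B$ fixing every ray in $Z$. We claim that $|Z|\le1$.

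Given $\theta\in B$, let $Y:=\{\sigma\in B:\sigma^{-1}\theta\sigma\in H\}$. By Fubini's theorem, almost every $\sigma\in Y$ has the property that $\{\rho\in R_y:\sigma\rho\in Y\}$ has positive measure in $R_y$ for every node $y$. For such $\sigma$, Lemma~\ref{lem:double} shows that no ray moved by $\sigma^{-1}\theta\sigma$ lies in $Z$. That is, $\sigma^{-1}\theta\sigma\in W$.

Apply this to a generator of each of the countably many subgroups of each $I_Q$, with $U=B$. We find that $I_Q\cap\sigma H\sigma^{-1}\subseteq I_Q\cap\sigma W\sigma^{-1}$ for almost all $\sigma$. Hence $\epsilon_B(W)\le\epsilon_B(H)=0$, and so $W$ has genus at most one.

Suppose that $Z$ contains distinct rays $\xi$ and $\xi'$. Choose $y$ on $\xi'$ but not on $\xi$. The group $R_y\subseteq P_\xi$ is nontrivial and is normal in the stabilizer of $y$, which is transitive on the rays through $y$. Thus $R_y$ moves $\xi'$. So $W$ is a proper subgroup of $P_\xi$, contradicting Lemma~\ref{lem:ray}. This proves the claim.

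The set $Z$ is stable under $H$. If $Z=\{\xi\}$, then $H\subseteq P_\xi$, and equality holds by Lemma~\ref{lem:ray}. We may therefore assume that $Z$ is empty. By compactness, $H$ then contains the product $L$ of the $R_y'$ over some level. By Corollary~\ref{cor:rank}, $B/L$ has finite rank.

\medskip
\textbf{Step 3}. The normal core of $H$ in $HS_n$ contains $L$ and increases with $n$. The closure of the union of these cores is finitely generated, so the cores are eventually constant. Fix $n$ beyond that point, put $U:=HS_n$, and let $H_0$ be the core.

Let $\theta\in U$, and suppose that $\{\sigma\in U:\sigma^{-1}\theta\sigma\in H\}$ has positive measure. This set is locally the zero set of finitely many analytic functions on the $2$-adic Lie group $U/L$, so it has an interior point $\sigma$. It therefore contains $\sigma S_mH$ for some $m\ge n$. Then $\sigma^{-1}\theta\sigma$ lies in the core of $H$ in $HS_m$, and hence $\theta\in H_0$.

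It follows that $I_Q\cap\sigma H\sigma^{-1}=I_Q\cap H_0$ for almost all $\sigma\in U$. Writing $e_Q:=[I_Q:I_Q\cap H_0]$, we obtain
\[ 0=\epsilon_U(H)=2\genus(X_U)-2+\sum_Q\Big(1-\frac1{e_Q}\Big). \]
So $X_U$, with the weights $e_Q$, is a Euclidean orbifold. Let $N\subseteq H_0$ be the normal closure in $U$ of the groups $I_Q\cap H_0$. Then $U/N$ is an infinite quotient of the pro-$2$ completion of the orbifold fundamental group.

If every $e_Q$ is finite, that fundamental group is virtually $\ZZ^2$. Some open subgroup of $U/N$ then maps onto $\ZZ_2$. This map kills all inertia elements, since they have finite order modulo $N$, contradicting Lemma~\ref{lem:char}.

Hence $X_U$ has genus zero, and the weights greater than $1$ are $(\infty,\infty)$ or $(2,2,\infty)$. The pro-$2$ completion is $\ZZ_2$ or $\ZZ_2\rtimes\{\pm1\}$. Neither group has a proper infinite quotient, so $U/N$ is one of them. Let $U_1/N$ be its subgroup $\ZZ_2$ of index at most $2$. Then $X_{U_1}$ has genus zero, and $\Omega^N$ is a $\ZZ_2$-extension of its function field branched at two points. Choosing a coordinate $g$ with its zero and pole at those points shows that $(U,N)$ is toric.
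\end{proof}

\section{Specializing the root point}\label{sec:primes}

For each $x\in K\smallsetminus\cP$, fix a place of $\Omega$ above $t=x$. It identifies the tree of nodes with the preimage tree of $x$, and so it identifies the arboreal Galois group of $x$ with a subgroup $G_x$ of $A$. We write $v(x)$ for the value of $v\in\Omega$ at this place. A different choice of place conjugates $G_x$ by an element of $B$.

Put $H_x:=G_x\cap B$, which is the image of $\Gal(\Qbar/k_\infty)$. Then $G_xB=A$, so $[A:G_x]=[B:H_x]$. If $G_x$ is open, then $X(G_x)$ is a model of $X_{H_x}$ over $K$, and it has a $K$-point above $x$.

Suppose that $G_x$ fixes a node $u$ of level $1$, so that $x':=u(x)\in K$ and $f(x')=x$. Restriction to the subtree above $u$ maps the stabilizer of $u$ in $A$ onto a copy of $A$, and maps $G_x$ onto a conjugate of $G_{x'}$. Its kernel fixes $k_\infty$ and so equals $R_{-u}$. Therefore
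\begin{equation}\label{eq:double}
[A:G_x]\ge2\,[A:G_{x'}].
\end{equation}
If $R_{-u}\subseteq G_x$, then equality holds, and $X(G_x)\cong X(G_{x'})$ when the index is finite.

\begin{lemma}\label{lem:Faltings}
Let $U\subseteq B$ be open, and consider the points $x\in K\smallsetminus\cP$ with $H_x\subseteq U$.
\begin{enumerate}
\item If $X_U$ has genus at least $2$, there are only finitely many such $x$.
\item Suppose that $X_U$ has genus $0$, and let $Q_1,\ldots,Q_6$ be distinct cusps. For all but finitely many such $x$, the group $H_x$ contains the inertia group in $U$ of some place above one of the $Q_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cover $X_U\to\PP^1$ has a model over a number field $k\subseteq k_\infty$. The point of $X_U$ determined by $x$ is defined over $k_\infty$ and has degree at most $[B:U]$ over $k$. Since $\Gal(k_\infty/k)$ is finitely generated, all these points are defined over a single number field $F\supseteq K$. Statement (1) now follows from Faltings' theorem.

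For (2), choose a coordinate $w$ on $X_U$ that is finite at each $Q_j$, and identify $Q_j$ with $w(Q_j)$. Enlarge $F$ so that $t=\phi(w)$ with $\phi\in F(w)$, and so that the $Q_j$ and all the finite values $w_0:=w(x)$ lie in $F$. Choose a finite set $\Sigma$ of primes of $F$ such that every $\fp\notin\Sigma$ is odd, $c$ and the $Q_j$ are $\fp$-integral, and each $\phi(Q_j+\tau)-c_i$ is a unit of $\cO_{F,\fp}[[\tau]][\tau^{-1}]$.

If $\prod_j(w_0-Q_j)$ has even valuation at every $\fp\notin\Sigma$, then it lies in one of finitely many square classes of $F$. Faltings' theorem, applied to the corresponding curves of genus $2$, shows that this happens for only finitely many $x$. For any other $x$ with $w_0\neq\infty$, the product has odd valuation at some $\fp\notin\Sigma$. Then $w_0$ is $\fp$-integral, and some $w_0-Q_j$ has odd positive valuation.

Let $E$ be the completion of the maximal unramified extension of $F_\fp$, with ring of integers $\cO$, and embed $\Qbar$ in $\overline E$. Every unit of the ring
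\[ \cR:=\bigcup_{k\ge0}\cO[[\tau^{1/2^k}]][\tau^{-1}] \]
is a square. Embed $\Omega$ in the field of Puiseux series over $\overline E$ so that $w\mapsto Q_j+\tau$. We claim that all nodes land in $\cR$. Indeed, if a node $y$ of level $n$ lies in $\cR$, then $y-c$ divides the unit $f^n(y)-f^n(c)=t-c_{n+1}$, and so $\pm\sqrt{y-c}\in\cR$.

The embedding defines a place above $Q_j$. Its inertia group in $U$ is generated by the element $\theta$ induced by $\tau^{1/2^k}\mapsto\zeta_{2^k}\tau^{1/2^k}$. Substituting compatible roots $(w_0-Q_j)^{1/2^k}$ for $\tau^{1/2^k}$ defines a second place of $\Omega$, at which $w=w_0$. Because $w_0-Q_j$ has odd valuation, some element of $\Gal(\overline E/E)$ multiplies $(w_0-Q_j)^{1/2^k}$ by $\zeta_{2^k}$ for all $k$. Through the second place, this element acts on the preimage tree of $x$ as $\theta$. That place is a $U$-translate of the one chosen for $x$, so $H_x$ contains a $U$-conjugate of $\theta$.
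\end{proof}

The next result plays the role that the Frattini argument plays in \cite{ABCCF}, but for limit groups of infinite index.

\begin{prop}\label{prop:lift}
Let $H\subseteq B$ have infinite index and genus zero. Let $N\subseteq H$ be finitely generated, generated by inertia elements, and normal in an open subgroup containing $H$. Then there is an integer $n$ such that, for every $K$, all but finitely many $x\in K\smallsetminus\cP$ with $H_xS_n=HS_n$ satisfy $N\subseteq H_x$.
\end{prop}

\begin{proof}
Choose $m$ so that $S_m$ normalizes $N$ and acts trivially on the finite group $N/\Phi(N)$. Put $U:=HS_m$. Choose nontrivial inertia elements $\theta_1,\ldots,\theta_l$ that generate $N$. Say that $\theta_i$ lies in the inertia group $I_i\subseteq U$ of a place above the cusp $Q_i$ of $X_U$.

Let $n\ge m$. Every inertia group in $HS_n$ above $Q_i$ contains a $U$-conjugate of $\theta_i$, because all these conjugates lie in $N$. So the ramification indices of $X_{HS_n}\to X_U$ above $Q_i$ are at most $[I_i:\langle\theta_i\rangle]$, which is finite. Choose $n$ so large that at least six points lie above each $Q_i$.

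By Lemma~\ref{lem:Faltings}(2), for all but finitely many $x$ with $H_xS_n=HS_n$, the group $H_x$ contains a $U$-conjugate of every $\theta_i$. The group $(H_x\cap N)\Phi(N)$ is normalized by $H_xS_m=U$, so it contains the $\theta_i$ themselves. It therefore equals $N$, and hence $H_x\cap N=N$.
\end{proof}

\begin{thm}\label{thm:three}
There are finitely many open subgroups of $B$ of genus at most one, and finitely many toric pairs, depending only on $f$, with the following property. For every $K$, all but finitely many $x\in K\smallsetminus\cP$ satisfy at least one of these conditions:
\begin{enumerate}
\item[(a)] $H_x$ is one of the given open subgroups.
\item[(b)] $G_x$ fixes a node $u$ of level $1$ and contains $R_{-u}$.
\item[(c)] $N\subseteq H_x\subseteq U$ for one of the given toric pairs $(U,N)$.
\end{enumerate}
\end{thm}

\begin{proof}
The set of subgroups of $B$ is the inverse limit of the finite sets of subgroups of $B/S_n$, so it is compact. A basic neighborhood of $H$ consists of the groups $\tilde H$ with $\tilde HS_n=HS_n$. It suffices to find, for each $H$, an integer $n$ independent of $K$ such that all but finitely many $x$ with $H_xS_n=HS_n$ satisfy (b), or (a) with a single group, or (c) with a single pair.

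If $H$ does not have genus at most one, choose $n$ so that $X_{HS_n}$ has genus at least $2$, and apply Lemma~\ref{lem:Faltings}(1). Otherwise Theorem~\ref{thm:genus} leaves three cases.

If $H$ is open, choose $n$ with $S_n\subseteq\Phi(H)$. Then $H_xS_n=H$ implies $H_x=H$.

If $H$ has infinite index and $N\subseteq H\subseteq U$ for a toric pair, take $n$ as in Proposition~\ref{prop:lift}, enlarged so that $S_n\subseteq U$. This gives (c).

If $H=P_\xi$, let $u$ be the node of level $1$ on $\xi$. By Lemma~\ref{lem:rigid}(1) and Corollary~\ref{cor:rank}, Proposition~\ref{prop:lift} applies to $N=R_{-u}$. So we may assume that $R_{-u}\subseteq H_x$. Enlarge $n$ so that $R_{-u}$ moves some node of level $n$. Being normal in $S_1$, it then fixes no node of level $n$ above $-u$. Thus the nodes of level $n$ fixed by $H_x$ all lie above $u$, and there is at least one, namely the node on $\xi$. Since $G_x$ normalizes $H_x$, it permutes these nodes. So $G_x$ fixes $u$, and (b) holds.
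\end{proof}

\section{Kummer towers for the basilica}\label{sec:kummer}

In this section $f(z)=z^2-1$, so that $r=2$ and $s=0$. We determine which functions $g$ can occur in a toric pair.

Let $V$ be the $\QQ$-vector space $(\Gamma/(\Gamma\cap\Qbar))\otimes\QQ$, and write $[v]$ for the class of $v\in\Gamma$. The group $A$ acts on $V$ with finite orbits. For a node $y$, let $V_y$ be the span of the classes of $y$ and the nodes above it. Each place $\fP$ of $\Omega$ gives a linear form $\ord_\fP$ on $V$, normalized so that a local parameter of the $t$-line has order $1$. We speak of zeros and poles accordingly. The following observations will be used repeatedly.

\begin{enumerate}
\item[(i)] Nodes of even level vanish only above $t=0$, and nodes of odd level only above $t=-1$. Each node has the same order at all places above $\infty$. Hence an element of $V$ with no zeros or poles above $0$ or $-1$ is zero, and one with none above $0$ is a combination of nodes of odd level.
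\item[(ii)] The classes of the nodes $j$ levels above $y$ add up to $[y]$ if $j$ is even, and to $[1+y]$ if $j$ is odd.
\item[(iii)] Suppose that a node $y$ takes the value $1$ at $\fP$. Since $1\notin\cP$, the form $\ord_\fP$ vanishes on $V_y$, and any inertia element at $\fP$ that fixes $y$ fixes all nodes above $y$.
\item[(iv)] If $\rho\in R_y$, then $\rho v-v\in V_y$ for all $v\in V$.
\item[(v)] If $\sigma\in B$ fixes $\sigma v-v$, then $\sigma v=v$, because the orbit of $v$ is finite.
\end{enumerate}

\begin{prop}\label{prop:list}
Let $v\in V$ be nonzero. Suppose that the stabilizer of $v$ in $B$ is transitive on the zeros of $v$, and also on its poles. Then there is a node $y$ such that $v$ is a multiple of the class of one of the functions \eqref{eq:list} formed from $y$. Moreover, every element of $A$ that preserves the line $\QQ v$ fixes $y$.
\end{prop}

\begin{proof}
The hypothesis has two immediate consequences. First, $v$ has only one positive order and only one negative order, and it has zeros or poles above at most two of the points $0,-1,\infty$. Second, if $I$ is the inertia group at $\fP$ and $\sigma\in B$, then
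\begin{equation}\label{eq:orbit}
\ord_\fP(\sigma v)=\ord_\fP(v)\ne0\quad\Longrightarrow\quad\sigma v\in Iv.
\end{equation}

\medskip
\textbf{Step 1}. Let $\pm u$ be the nodes of level $1$. We have $V=V_u+V_{-u}$, because $[t]=[1+u]+[1-u]$. By Lemma~\ref{lem:rigid}, $R_u$ is transitive on each level above $u$. So by (ii), averaging over $R_u$ maps $V_u$ into $\QQ[u]+\QQ[1+u]$. Elements of $V_{-u}$ are fixed by $R_u$, and by (iii) they have order zero where $u=-1$. Therefore $V_u\cap V_{-u}=\QQ[u]$.

If $v\in V_u\smallsetminus\QQ[u]$, then every element of $A$ preserving $\QQ v$ must fix $u$. In that case we replace $t$ by $u$, which preserves the hypothesis. This can happen only finitely often, since the stabilizer of $v$ is open. Let $y$ be the node at which the process stops, and rename it $t$.

If now $v\in\QQ[u]=\QQ[1+t]$, we are done. So assume that $v$ lies in neither $V_u$ nor $V_{-u}$.

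\medskip
\textbf{Step 2}. Suppose that $\ord_\fP(v)\ne0$ for a place $\fP$ above $t=0$. Choose the sign of $u$ so that $u=1$ at $\fP$. For $\rho\in R_u$, observations (iii) and (iv) and implication \eqref{eq:orbit} give $\rho v=\iota v$ for some $\iota\in I$. The element $\iota$ fixes $u$, so it fixes $\iota v-v\in V_u$. Hence $\rho v=v$, by (v).

Averaging over $R_u$ shows that $v\in\lambda[1+u]+V_{-u}$ for some $\lambda$, which is nonzero by assumption. So $v$ also has nonzero order where $u=-1$, and the same argument shows that $R_{-u}$ fixes $v$. Thus
\[ v=\lambda[1+u]+\lambda'[1-u]+\lambda''[u],\qquad\lambda\lambda'\ne0. \]
If $\lambda\ne\lambda'$, then $v$ has both a zero and a pole above $0$, and so it has none above $-1$ or $\infty$. Then $\lambda''=\lambda+\lambda'=0$, which gives the fourth entry of \eqref{eq:list}. If $\lambda=\lambda'$, then $v=\lambda[t]+\frac12\lambda''[1+t]$. Its order above $-1$ or above $\infty$ must vanish, which gives the first or third entry.

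\medskip
\textbf{Step 3}. Suppose instead that $v$ has no zeros or poles above $0$. Let $\pm a$ be the nodes directly above $u$, and $\pm b$ those directly above $-u$. We claim that $R_a$ fixes $v$. Choose a place $\fP$ above $t=-1$ at which $u=0$ and $a=b=1$.

We first arrange that $\ord_\fP(v)\ne0$. Write $v=v_1+v_2$ with $v_1\in V_u$ and $v_2\in V_{-u}\smallsetminus\QQ[u]$. By (iii), $v_2$ has no zeros or poles above $t=0$. If it had the same order at all places above $u=0$, then it would lie in $\QQ[u]$, by (i). So its order is not constant there.

Now $R_{-u}$ contains all inertia groups at $-u=-1$, by (iii). Together with any one inertia group at $u=0$, it therefore generates the Galois group of the tower above $-u$. So it is transitive on the places of that tower above $u=0$. Hence $\ord_\fP(\rho v)\ne0$ for some $\rho\in R_{-u}$. As $\rho$ commutes with $R_a$, we may replace $v$ by $\rho v$ in proving the claim.

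By (iii), (iv), and \eqref{eq:orbit}, the orbit $O$ of $v$ under $R_a\times R_b$ lies in $Iv$. The subgroup $I^2$ of index $2$ in $I$ fixes $a$ and $b$, and so it fixes $V_a+V_b$ pointwise. This space contains the difference of any two elements of $O$. By (v), distinct elements of $O$ thus lie in distinct $I^2$-orbits, so $|O|\le2$.

Suppose that $\rho v\ne v$ for some $\rho\in R_a$. Then $O=\{v,\rho v\}$, and $\rho v=\iota v$ for some $\iota\in I\smallsetminus I^2$. The element $\iota$ exchanges $u$ and $-u$ and preserves values at $\fP$, so $\iota a=b$. Therefore $R_b=\iota R_a\iota^{-1}$ moves $\rho v$, necessarily to $v$. It follows that $\rho v-v$ lies in $V_b$ and so is fixed by $\rho$. This contradicts (v), proving the claim.

By symmetry, $v$ is fixed by all of $R_{\pm a}$ and $R_{\pm b}$, and hence by the four copies of $B'$ that they contain. By Lemma~\ref{lem:rigid}(3), these copies are transitive on each level above each node of level $3$. Write $v$ as a combination of nodes of odd level, and average. By (ii), $v$ lies in the span of the nodes of levels $1$ and $3$. That is,
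\[ v=\lambda_0[u]+\lambda\Big[\frac{1+a}{1-a}\Big]+\lambda'\Big[\frac{1+b}{1-b}\Big], \]
where $\lambda\lambda'\ne0$ because $v$ lies in neither $V_u$ nor $V_{-u}$. The orders of $v$ above $t=-1$ are the four numbers $\frac12(\lambda_0\pm\lambda\pm\lambda')$. Since only one positive and one negative value can occur, the two middle ones vanish. Thus $\lambda_0=0$ and $\lambda'=\pm\lambda$, which gives the last entry of \eqref{eq:list}.
\end{proof}

\section{The index of the arboreal Galois group}\label{sec:index}

Throughout this section, $[K:\QQ]\le d$. The implied constants in $\ll$ depend only on $f$, on $d$, and on any $v$ and $n$ that have been fixed.

Suppose that $s=0$, and let $v\in\Gamma$ be a nonconstant product of integer powers of nodes of level at most $n$. For $x\in K\smallsetminus\cP$, define $k_v(x)\le\infty$ by
\[ \chi_v(H_x\cap S_n)=2^{k_v(x)}\ZZ_2. \]
The group $H_x\cap S_n$ is the Galois group of $K_\infty$ over $K_n(\mu_{2^\infty})$, where both fields are formed from the root point $x$. The roots of $v$ lie in $\Gamma$, and so they specialize to roots of $v(x)$. Thus $k_v(x)\ge k$ if and only if $v(x)$ is a $2^k$-th power in $K_n(\mu_{2^\infty})$.

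\begin{lemma}\label{lem:kummer}
With this notation, let $F$ be any field with $K(v(x))\subseteq F\subseteq K_n$. Then
\[ \nu_F(v(x))\le2^{k_v(x)}\ll\nu_F(v(x))\qquad\text{and}\qquad2^{k_v(x)}\ll[B:H_x]. \]
For all but finitely many $x\in K\smallsetminus\cP$, we also have $2^{k_v(x)}\ll h^+(x)$.
\end{lemma}

\begin{proof}
Put $\gamma:=v(x)$. The first inequality holds because every root of unity in $F$ is a $2^k$-th power in $F(\mu_{2^\infty})$. The third holds because $\chi_v(S_n)$ is a fixed nonzero subgroup of $\ZZ_2$.

For the second we use a standard argument on abelian binomials; compare \cite{Schinzel}. Suppose that $\gamma=\eta^{2^k}$ with $\eta\in K_n(\mu_{2^\infty})$. Since $K_n$ has bounded degree, some $\sigma\in\Gal(K_n(\mu_{2^\infty})/K_n)$ acts on $\mu_{2^\infty}$ by a bounded integer exponent $e>1$. This Galois group is abelian and multiplies $\eta$ by roots of unity, so it fixes $\eta^e/\sigma(\eta)$. Hence $\gamma^{e-1}$ is a $2^k$-th power in $K_n$. Taking norms, $\gamma^{(e-1)[K_n:F]}$ is a $2^k$-th power in $F$. The quotient of $F^\times$ by its torsion is free abelian, so $2^k\ll\nu_F(\gamma)$.

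Finally, $v$ is nonconstant and $\gamma$ has bounded degree, so $\gamma$ is a root of unity for only finitely many $x$. For all other $x$, Northcott's theorem gives $\nu_F(\gamma)\ll h(\gamma)\ll h^+(x)$.
\end{proof}

\begin{prop}\label{prop:toric}
Fix a toric pair $(U,N)$, and consider the points $x\in K\smallsetminus\cP$ with $N\subseteq H_x\subseteq U$. All but finitely many of them satisfy $[B:H_x]\ll h^+(x)$. If $f(z)=z^2-1$, then all of them satisfy $[B:H_x]\ll\delta(x)$. The implied constants may depend on the pair.
\end{prop}

\begin{proof}
Let $g$ be as in the definition of a toric pair. By Lemma~\ref{lem:char}, some power of $g$ is a constant times a product $v$ of integer powers of nodes. For large $n$ we have $N\cap S_n=\ker\chi_v$. Since $H_x$ contains this kernel,
\begin{equation}\label{eq:toric}
[B:H_x]\le[B:S_n]\,2^{k_v(x)}.
\end{equation}
The first assertion now follows from Lemma~\ref{lem:kummer}.

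Let $f(z)=z^2-1$. The function $g$ has one zero and one pole on $X_{U_1}$, so $[v]$ satisfies the hypothesis of Proposition~\ref{prop:list}. Replacing $v$ by a function with proportional class does not change $\ker\chi_v$. We may therefore take $v$ to be one of the functions \eqref{eq:list} formed from a node $y$, where the stabilizer of the line $\QQ[v]$ fixes $y$.

If $G_x$ fixes $y$, then $y(x)\in K$. Applying Lemma~\ref{lem:kummer} with $F=K(f^{-2}(y(x)))$ gives $2^{k_v(x)}\ll\kappa(y(x))\le\delta(x)$.

Suppose instead that some $\sigma\in G_x$ moves $y$. Then $[\sigma v]\notin\QQ[v]$, so $\chi_{\sigma v}$ is nonzero on $\ker\chi_v\subseteq H_x$. This bounds $k_{\sigma v}(x)$ in terms of $v$ and $\sigma v$, and $\sigma v$ ranges over a finite set independent of $K$. But $\sigma$ normalizes $H_x\cap S_n$, so $k_v(x)=k_{\sigma v}(x)$. Hence $2^{k_v(x)}\ll1\le\delta(x)$. In both cases, \eqref{eq:toric} completes the proof.
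\end{proof}

\begin{proof}[Proof of the Main Theorem and Theorem A]
For $f(z)=z^2-1$, the generic group over $\QQ$ is $M_\infty$, by \cite[Theorem~5.1]{ABCCF}. Thus $[M_\infty:A]\le d$, and it suffices to estimate $[A:G_x]$ in both theorems.

\medskip
\textbf{Step 1}. We begin with the lower bounds. If $x=f^n(y)\notin\cP$ with $y\in K$, then \eqref{eq:double} gives
\begin{equation}\label{eq:lower}
[A:G_x]\ge2^n[A:G_y].
\end{equation}
This is the lower bound in Theorem~A. For $f(z)=z^2-1$, apply Lemma~\ref{lem:kummer} at the root point $y$ to each of the functions \eqref{eq:list} formed from $t$. We obtain $\kappa(y)\ll[A:G_y]$. Hence $\delta(x)\ll[A:G_x]$ for every $x\ne0,-1$.

\medskip
\textbf{Step 2}. Let $\cE$ consist of the following points of $K$:
\begin{itemize}
\item the preperiodic points of $f$,
\item the exceptions in Theorem~\ref{thm:three},
\item the exceptions in Proposition~\ref{prop:toric}, for the toric pairs of Theorem~\ref{thm:three},
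\item the points $x$ satisfying Theorem~\ref{thm:three}(a) for which $X(G_x)$ has only finitely many $K$-points.
\end{itemize}
Each of these sets is finite. For the last, note that $G_x$ has bounded index in the finitely generated group $A$, so that only finitely many curves $X(G_x)$ occur.

Let $x\in K$ be a point that is not preperiodic. If $x\notin\cE$ satisfies condition (b) of Theorem~\ref{thm:three}, pass from $x$ to its preimage $x'=u(x)\in K$, and repeat. The canonical height $\hat h$ is halved each time, so the process stops, by Northcott's theorem. We arrive at $y\in K$ and $n\ge0$ with
\begin{equation}\label{eq:descend}
x=f^n(y),\qquad[A:G_x]=2^n[A:G_y],
\end{equation}
where $y$ lies in $\cE$ or satisfies (a) or (c). If the index is finite, then also $X(G_x)\cong X(G_y)$.

Since $y$ has degree at most $d$ and is not preperiodic, we have $h^+(y)\ll\hat h(y)$. Therefore
\begin{equation}\label{eq:height}
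2^nh^+(y)\ll\hat h(x)\ll h^+(x).
\end{equation}
For $f(z)=z^2-1$, we also have $2^n\delta(y)\le\delta(x)$, by the definition of $\delta$.

\medskip
\textbf{Step 3}. Suppose that $x\notin\bigcup_nf^n(\cE)$. Then $x$ is not preperiodic, and $y\notin\cE$.

In case (a), the index $[A:G_y]$ is bounded in terms of $f$ alone, and $X(G_y)$ has genus at most one and infinitely many $K$-points. In case (c), Proposition~\ref{prop:toric} gives $[A:G_y]\ll h^+(y)$, and also $[A:G_y]\ll\delta(y)$ if $f(z)=z^2-1$. In that case $X(G_y)$ has genus zero and a $K$-point, so it is $\PP^1$.

Together with \eqref{eq:descend} and \eqref{eq:height}, these statements prove (1), (2), and (3). If $0$ is not periodic, then there are no toric pairs. So case (a) applies, and $[A:G_x]\le C_f2^n\le C_f2^m$, as Theorem~A asserts.

\medskip
\textbf{Step 4}. Now let $x\in K\smallsetminus\cP$ be any point of finite index, and allow the constants to depend on $K$. We may ignore the finitely many preperiodic points. The only new possibility in \eqref{eq:descend} is that $y\in\cE$. Then $[A:G_y]$ is finite and takes one of finitely many values. So $[A:G_x]\ll2^n$, and (1) and (2) follow as before.

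It remains to show that (2) is optimal. Choose a prime of $K$ at which $c$ and all points of $\cE$ are integral, and choose $y\in K$ that is not integral there. Then the points $f^n(y)$ are distinct, and none of them lies in a forward orbit of $\cE$. Their indices are therefore finite. By \eqref{eq:lower}, the index at $f^n(y)$ is at least $2^n$, while $h^+(f^n(y))=O(2^n)$.
\end{proof}

\end{document}
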